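# Extrapolation beyond the sample under asymptotic independence: exact minimax exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the marginal expected shortfall at level $p=n^{-K}$ from $n$ observations, without knowing the type of tail dependence. We work in a nonparametric class, defined by analyticity in $\log(1/p)$, that contains the model of Cai and Musta, Gaussian copulas with positive correlation, and all inverted max-stable copulas with Pareto margins. For every $K\ge1$, the minimax relative error over this class is $n^{-R(K)+o(1)}$, where $R(K)>0$ is given in closed form. An explicit estimator attains it. The same theorem holds for joint exceedance probabilities and extreme quantiles. In contrast, the usual power-law extrapolation is inconsistent for the Gaussian copula already at $p=1/n$, even with the true exponent. If analyticity is weakened to infinite smoothness, uniformly consistent extrapolation is impossible.

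## 1. Introduction

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$. Put $S=-\log(1-F_X(X))$ and $T=-\log(1-F_Y(Y))$. We consider three functions of $t=\log(1/p)$.

* **(M) Marginal expected shortfall (MES):** $f(t)=\mathbb E[X\mid T>t]$, where $X\ge0$ and $F_Y$ is continuous.
* **(J) Joint exceedance probability:** $f(t)=\mathbb P(S>t,T>t)$, where both margins are continuous.
* **(Q) Extreme quantile:** $f(t)=F_X^{\leftarrow}(1-e^{-t})$.

The standard method estimates $f$ at an intermediate level $u=\log(n/k)$ and multiplies by a fitted power law $e^{\hat\kappa(t-u)}$.

### Best previous results

For (M), Cai, Einmahl, de Haan and Zhou [3] proved asymptotic normality of such an estimator under asymptotic dependence. There $\kappa=\gamma$, the extreme value index of $X$. Cai and Musta [4] proved asymptotic normality under asymptotic independence with $\kappa=\gamma+1-1/\eta$, where $\eta$ is the Ledford–Tawn coefficient [12]. Their conditions require the joint tail to approach a pure power at a polynomial rate. Das and Fasen-Hartmann [5] proved consistency under hidden regular variation and integrability conditions. Further asymptotics for the MES are in [6, 11]. Recent work on CoVaR under asymptotic independence [17, 19] also builds on regular variation of the joint tail.

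For (J) and (Q), the basic estimators are those of Draisma et al. [8] and Weissman [18]. Optimal rates for the tail index under second-order conditions are due to Hall and Welsh [10] and Drees [9]. They are only logarithmic when the power law is approached logarithmically. De Valk [15] treats levels $p=n^{-K}$ under weak assumptions, but for probabilities and heavy-tailed quantiles his consistency is on the logarithmic scale.

These results leave a gap. Write $f(t)=e^{\kappa t}g(t)$. In standard asymptotically independent models such as the Gaussian copula, $g$ behaves like a power of $t$. Moreover, only about $ne^{-Dt}$ observations are informative at level $t$, with $D>1$. To reach $p=1/n$ one must therefore extrapolate from $t\approx(\log n)/D$ to $t=\log n$, and $g$ changes by a constant factor over that range.

### What is new

We show that polynomially small relative error is nevertheless attainable at every level $n^{-K}$, with no parametric model for $g$, and we determine the optimal exponent. To my knowledge, neither the upper nor the lower bound was known for any of the three problems.

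Some of the tools have a history. Analytic continuation from noisy values is known to obey power laws [2, 7], and weighted potential theory is used for extrapolation in [1]. Interpolation with Blaschke products is classical in optimal recovery [14]. Here we show that the relevant tail functionals are analytic, solve explicitly the extremal problem created by the sampling error of extremes, and realize its solution by probability distributions.

## 2. Results

Throughout, $N=\log n$ and $\tau=KN$, so the target is $f(\tau)$. Constants $c,C>0$ may change from line to line. They depend on the fixed parameters, but not on $n$, $t$, or the member of the class. We always take $n$ large.

### The class

Fix $a\in(0,\frac12]$, $\beta>0$, $D\ge1$ and $B\ge1$, and put $L(x)=e^{B\sqrt x}$.

**Condition (A).** There are $\kappa\in[-B,B]$ and a function $g$, holomorphic in a neighbourhood of $\{\operatorname{Re}z\ge B\}$, such that for $\operatorname{Re}z\ge B$ and real $t\ge B$,
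$$
|g(z)|\le L(|z|),\qquad |e^{-\kappa t}f(t)-g(t)|\le L(t)e^{-\beta t},\qquad e^{-\kappa t}f(t)\ge 1/L(t).
$$

The classical polynomial second-order condition is the case of constant $g$. No smoothness is required of the remainder.

Let $\mathcal P(a,\beta,D,B)$ consist of all laws that satisfy (A) and the following side condition.

* In (M), with $q=1/(1-a)\in(1,2]$,
$$
\mathbb E[X^q\mid T>t]\le L(t)\,e^{\{q\kappa+(q-1)(D-1)\}t}\qquad(t\ge B).\tag{1}
$$
* In (J), $a=\frac12$ and $\kappa\ge-D$. Here $\kappa=-1/\eta$.
* In (Q), $a=\frac12$ and $D=1$.

Condition (1) only quantifies the sampling error. If $\mathbb EX^q<\infty$, it holds automatically for $D\ge(1-\kappa)/a$ and large $B$, because $\mathbb E[X^q\mid T>t]\le e^t\,\mathbb EX^q$.

### The exponent

Put
$$
b=aD,\qquad \psi=\frac{\pi b}{2(\beta+b)},\qquad s_*=\frac a{\beta+b},\qquad \sigma=\frac{s_*}{\sin\psi}=\frac{2\psi}{\pi D\sin\psi}.
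$$
Then $s_*<\sigma<1/D$. For $K>\sigma$ define
$$
R(K)=\frac{2a}\pi\arctan\frac{\sigma\cos\psi}{\sqrt{K^2-\sigma^2}}
-bK\left\{1-\frac1\psi\arctan\Big(\tan\psi\,\sqrt{1-\sigma^2/K^2}\Big)\right\}.\tag{2}
$$
Lemma 5 shows that $R(K)>0$.

### The estimator

Let $k(t)=\lfloor ne^{-t}\rfloor$. The empirical version $\hat f(t)$ is:

* in (M), $e^t/n$ times the sum of the $X_i$ paired with the $k(t)$ largest $Y_i$;
* in (J), the fraction of observations whose two coordinates are both among the $k(t)$ largest;
* in (Q), the $k(t)$-th largest $X_i$.

Define
$$
\mu(s)=\frac b{2\pi\psi}\log\left|\frac{s+\tan\psi\,\sqrt{\sigma^2-s^2}}{s-\tan\psi\,\sqrt{\sigma^2-s^2}}\right|,\qquad 0<s<\sigma .
$$
For integers $1\le j\le N\int_0^\sigma\mu$, define $s_j$ by $N\int_0^{s_j}\mu=j$, and let $t_j=Ns_j$. These are the *nodes*. With $t_0=N^{3/4}$, set
$$
\Pi(z)=\prod_{j\ge1}\frac{z-t_j}{z+t_j},\qquad
\hat\kappa=\frac{\log\hat f(t_0)}{t_0}+N^{-1/3},\qquad W(z)=e^{-\hat\kappa z-z^{2/3}}.
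$$
The estimator is
$$
\tilde f=\sum_{j\ge1}w_j\,\frac{W(t_j)}{W(\tau)}\,\hat f(t_j),\qquad
w_j=\frac{\Pi(\tau)}{(\tau-t_j)\,\Pi'(t_j)}.\tag{3}
$$
Set $\tilde f=0$ if $\hat f(t_0)\le0$. Thus (3) combines empirical estimates at $O(\log n)$ thresholds. It does not require knowledge of $\kappa$, $g$, $B$ or the margins.

### Theorems

**Theorem 1 (minimax exponent).** Consider any of the three problems. Let $\mathcal P=\mathcal P(a,\beta,D,B)$ and $K>\sigma$. In particular, every $K\ge1$ is allowed.

(i) The estimator (3) satisfies
$$
\sup_{P\in\mathcal P}\mathbb P\left(\Big|\frac{\tilde f}{f(\tau)}-1\Big|>n^{-R(K)}e^{CN^{2/3}}\right)\le\frac CN .
$$

(ii) If $B$ is large enough, then
$$
\inf_{\check f}\sup_{P\in\mathcal P}\mathbb P\left(\Big|\frac{\check f}{f(\tau)}-1\Big|\ge n^{-R(K)}e^{-CN^{2/3}}\right)\ge\frac12-o(1),
$$
where the infimum is over all estimators. This remains true if $\kappa$ is known: for any $\kappa<1-aD$ in (M), for $\kappa=-D$ and known margins in (J), and for any $\kappa>0$ in (Q).

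Hence the minimax relative error is $n^{-R(K)+o(1)}$.

**Corollary 2 (no prior knowledge).** For each problem and each $K\ge1$ there is a single estimator with the following property. For every law $P$ that belongs to some class $\mathcal P(a,\beta,D,B)$, its relative error is $O_P(n^{-c})$ for some $c=c(P)>0$.

Say that $X$ is *of Pareto type* with index $\gamma\in(0,1)$ if $F_X$ is continuous and $|X-ce^{\gamma S}|\le Ce^{\gamma'S}$ for some $0<\gamma'<\gamma$.

**Theorem 3 (models).** Each of the following belongs to some class $\mathcal P(a,\beta,D,B)$.

(a) The Gaussian copula with correlation $\rho\in(0,1)$, in problem (J), and in problem (M) when $X$ is of Pareto type. In (M),
$$
f(t)\sim c\,t^{(\gamma-\kappa)/2}e^{\kappa t},\qquad \kappa=\frac{\gamma\rho^2}{1-\gamma(1-\rho^2)}<\gamma .\tag{4}
$$

(b) Every inverted max-stable copula $\mathbb P(S>s,T>t)=e^{-\ell(s,t)}$, where $\ell$ is an arbitrary stable tail dependence function. This holds in (J), and in (M) for $X=e^{\gamma S}$ with $0<\gamma<1$, where
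$$\kappa=\max_{x\ge0}\{\gamma x+1-\ell(x,1)\}.$$
If this $\kappa$ is positive, $X$ may be any variable of Pareto type.

(c) In (M), every law with continuous margins that satisfies the model and Conditions B(1)–B(4) of Cai and Musta [4]. Here $a=\frac12$, $D=1/\eta$ and $g$ is constant.

Formula (4) is a Laplace approximation of the kind used in [11]. The point of Theorem 3 is the control of $f$ in a complex half-plane.

**Theorem 4 (two obstructions).**

(a) Replace (A) by the requirement that $f(t)=e^{\kappa t}g(t)$ for $t\ge1$, with
$$C_0^{-1}\le g\le C_0,\qquad |g^{(j)}(t)|\le C_jt^{-j}\quad\text{for all }j\ge1 .$$
Let $\kappa$ be known, as in Theorem 1(ii). For suitable constants $C_j$ and any fixed $K>1/D$, no estimator has relative error tending to zero uniformly over the resulting class. When $D>1$, this includes $p=1/n$.

(b) In (M), take the Gaussian copula with $\rho\in(0,1)$, let $X=e^{\gamma S}$ with $0<\gamma<1$, and let $K\ge1$. For any $k\to\infty$ with $k/n\to0$, put $u=\log(n/k)$ and
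$$\check f=\hat f(u)\,e^{\check\kappa(\tau-u)}.$$
If $\check\kappa$ is the true exponent $\kappa$, then $\check f/f(\tau)$ does not converge to $1$ in probability. If $\check\kappa$ converges in probability to a number smaller than $\kappa$, then $\check f/f(\tau)\to0$ in probability. The latter applies to the Cai–Musta estimator with consistent $\hat\gamma$ and $\hat\eta$, unless $\gamma=1/(1+\rho)$.

The Gaussian copula does not satisfy the hypotheses of [4], so (b) does not contradict that paper.

**Remarks.** As $\beta\to\infty$, we have $\sigma\to\sigma_0=2/(\pi D)$ and
$$
R(K)\to aD\left\{\sqrt{K^2-\sigma_0^2}-K+\sigma_0\arcsin(\sigma_0/K)\right\}.
$$
For quantiles at $p=1/n$, this limit is about $0.105$. As $K\to\infty$, $R(K)\sim a\sigma\cos\psi/(\pi K)$.

The exponents are small and the $o(1)$ terms decay slowly. I make no claim about the performance of (3) at moderate sample sizes. Corollary 2 claims a polynomial rate, not the optimal exponent.

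## 3. The extremal problem

At level $t=xN$, the data determine $g(t)$ up to roughly $n^{-\varphi(x)}$, where
$$\varphi(x)=\min(\beta x,\;a-bx).$$
The first term comes from the remainder in (A) and the second from sampling. The density $\mu$ is chosen so that its Green potential in the right half-plane,
$$
U(z)=\int_0^\sigma\log\left|\frac{z+s}{z-s}\right|\mu(s)\,ds,
$$
dominates $\varphi$ and equals it on $[0,\sigma]$. The equality gives the upper bound in Theorem 1, and the domination gives the lower bound.

The function $\mu$ is positive and is $O(s)$ at $0$. Its only singularity is a logarithmic one at $s_*$. In particular $\mu\in L^2$, so $U$ is continuous on $\mathbb C$.

**Lemma 5.** We have $U=\varphi$ on $[0,\sigma]$ and $U=R$ on $(\sigma,\infty)$. Moreover $0<U(x)\le\beta x$ for $x>0$, and $U(x)\ge a-bx$ for $x\ge s_*$.

*Proof.* On $\mathbb C\setminus[-\sigma,\sigma]$ the principal root $\zeta(z)=\sqrt{1-\sigma^2/z^2}$ has positive real part. Therefore
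$$h(z)=\frac b\psi\{\arctan(\zeta(z)\tan\psi)-\psi\}$$
is holomorphic there. It is even, satisfies $h(\bar z)=\overline{h(z)}$, and is $O(z^{-2})$ at infinity. Since $0<\operatorname{Re}\arctan<\pi/2$ on the right half-plane,
$$-b<\operatorname{Re}h<\beta .$$

For $0<x<\sigma$ we have $\zeta(x+i0)\tan\psi=iy$, where $y=\tan\psi\,\sqrt{\sigma^2-x^2}/x$. Here $y>1$ exactly when $x<s_*$. The boundary value of $\arctan$ at $iy$ from the right is
$$\frac\pi2\mathbf 1_{y>1}+\frac i2\log\left|\frac{1+y}{1-y}\right|.$$
Hence
$$
h(x+i0)=\beta\,\mathbf 1_{x<s_*}-b\,\mathbf 1_{x>s_*}+i\pi\mu(x).\tag{5}
$$
The singularities of $h$ on the slit are at most logarithmic. Collapsing Cauchy's integral onto the slit therefore gives
$$h(z)=\int_0^\sigma\Big(\frac1{s-z}+\frac1{s+z}\Big)\mu(s)\,ds .$$
Thus $\partial_xU(x+iy)=\operatorname{Re}h(x+iy)$ for $y>0$. As $U$ vanishes on the imaginary axis, bounded convergence yields
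$$U(x)=\int_0^x\operatorname{Re}h(v+i0)\,dv .$$
Together with (5) and $\beta s_*=a-bs_*$, this gives $U=\varphi$ on $[0,\sigma]$. The bounds on $\operatorname{Re}h$ give the two linear inequalities, and positivity follows from the definition of $U$.

Finally, let $x>\sigma$ and $v=\sqrt{x^2-\sigma^2}$. Then (2) reads $R(x)=\frac{2a}\pi\arctan(\sigma\cos\psi/v)+xh(x)$. Using $b\sigma\sin\psi/\psi=2a/\pi$, differentiation gives
$$
xh'(x)=\frac{2a}\pi\,\frac{x\sigma\cos\psi}{v(v^2+\sigma^2\cos^2\psi)}
=-\frac d{dx}\Big(\frac{2a}\pi\arctan\frac{\sigma\cos\psi}v\Big).
$$
So $R'=h=U'$. Both $R$ and $U$ vanish at infinity, so they are equal. ∎

**Lemma 6.** We have $t_1\ge c\sqrt N$, and:

(a) $|\Pi(t)|+|\Pi'(t)|\le e^{C\sqrt N}n^{-U(t/N)}$ for all $t\ge0$;

(b) $|\Pi'(t_j)|\ge e^{-C\sqrt N}n^{-\varphi(s_j)}$ for every node $t_j$;

(c) $|\Pi(t)|\ge e^{-C\sqrt N}n^{-U(t/N)}$ if $t\ge0$ is at distance at least $1$ from all nodes.

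*Proof.* The first claim follows from $1/N=\int_0^{s_1}\mu\le Cs_1^2$.

Define $s(u)$ by $N\int_0^{s(u)}\mu=u$. By Cauchy–Schwarz,
$$|s(u)-s(u')|\ge c|u-u'|^2/N^2.\tag{6}$$
By continuity we may assume $t>0$. Put $x=t/N$, let $t_{j(t)}$ be a node nearest to $t$, and set
$$u_0=N\int_0^{x\wedge\sigma}\mu,\qquad G(u)=\log\left|\frac{x+s(u)}{x-s(u)}\right|.$$
Then $\int G(u)\,du=NU(x)$. The function $G$ increases to the left of $u_0$ and decreases to the right, and
$$0\le G(u)\le\log\big(1+2\sigma/|x-s(u)|\big).$$
By (6), $G(u)\le C\log N$ whenever $|u-u_0|\ge1$. The same bound holds at every integer $j\ne j(t)$, because $|x-s_j|\ge|s_j-s_{j(t)}|/2$.

On each of the at most two intervals where $|u-u_0|\ge1$, monotonicity shows that the sum of $G$ over integers differs from its integral by $O(\log N)$. The remaining window contains at most two integers. The integral over it is at most $(2\int G^2du)^{1/2}\le C\sqrt N$, uniformly in $x$, because $\mu\in L^2$. Therefore
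$$
\Pi_t:=\prod_{j\ne j(t)}\frac{|t-t_j|}{t+t_j}=n^{-U(x)}e^{O(\sqrt N)} .
$$
Part (b) follows from $|\Pi'(t_j)|=\Pi_{t_j}/(2t_j)$ and Lemma 5. In (c), the factor omitted from $\Pi_t$ is at least $1/(1+2\sigma N)$. For (a), use $|\Pi(t)|\le\Pi_t$ and
$$\Pi'(t)=\sum_j\frac{2t_j}{(t+t_j)^2}\prod_{i\ne j}\frac{t-t_i}{t+t_i}.$$
There are $O(N)$ terms, each at most $N^C\Pi_t$ in absolute value. ∎

## 4. The upper bound

**Lemma 7.** Fix $s<1/D$. For every $P\in\mathcal P$ and every $t\in[B+2,sN]$, with probability at least $1-C/N^2$,
$$
|e^{-\kappa t}\hat f(t)-g(t)|\le N^2e^{C\sqrt t}\left\{e^{-\beta t}+(ne^{-Dt})^{-a}\right\}.\tag{7}
$$

*Proof.* In (Q), represent $X_i=f(T_i)$ with $T_i$ standard exponential. Put $\delta=N(ne^{-t})^{-1/2}$. Then $\delta\to0$ uniformly in $t$, and $\delta\le N(ne^{-Dt})^{-a}$. By Chebyshev's inequality, outside an event of probability $C/N^2$,
$$\#\{i:T_i>t+\delta\}<k(t)\le\#\{i:T_i>t-\delta\}.$$
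In (J) the same holds for the $S_i$. Thus $\hat f(t)$ lies between $A(t-\delta)$ and $A(t+\delta)$, where in the three problems respectively
$$
A(v)=\frac{e^t}n\sum_iX_i\mathbf 1_{T_i>v},\qquad A(v)=\frac1n\sum_i\mathbf 1_{S_i>v,\,T_i>v},\qquad A(v)=f(v).
$$

Let $v=t\pm\delta$. The mean of $A(v)$ is $e^{t-v}f(v)$ in (M) and $f(v)$ otherwise. Cauchy's estimate gives $|g'|\le e^{C\sqrt t}$ on $[t-1,t+1]$. So by (A),
$$|e^{-\kappa t}\,\mathbb EA(v)-g(t)|\le e^{C\sqrt t}(\delta+e^{-\beta t}).$$

The von Bahr–Esseen inequality [16] states that $\mathbb E|\sum\xi_i|^q\le2\sum\mathbb E|\xi_i|^q$ for independent centred variables and $1\le q\le2$. In (M), combining it with (1) and $a=1-1/q$ gives
$$
e^{-\kappa t}\|A(v)-\mathbb EA(v)\|_q\le4e^{(1-\kappa)t}n^{-a}\|X\mathbf 1_{T>v}\|_q\le e^{C\sqrt t}(ne^{-Dt})^{-a}.
$$
In (J) the same final bound holds with $q=2$, because $\operatorname{Var}A(v)\le f(v)/n$ and $\kappa\ge-D$. In (Q), $A(v)$ is not random. Markov's inequality now gives (7). ∎

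### Proof of Theorem 1(i)

With probability at least $1-C/N$, inequality (7) holds at $t_0$ and at all nodes. We work on this event.

At $t_0$ the right side of (7) is at most $e^{-cN^{3/4}}$. By (A), it follows that $|\log\hat f(t_0)-\kappa t_0|\le CN^{3/8}$. Hence
$$0\le\hat\kappa-\kappa\le2N^{-1/3}.\tag{8}$$

Let $\Gamma(z)=e^{\kappa z}g(z)W(z)$. On $\operatorname{Re}z\ge B$ we have $\operatorname{Re}z^{2/3}\ge|z|^{2/3}/2$, so
$$|\Gamma(z)|\le\exp\big(B|z|^{1/2}-|z|^{2/3}/2\big).$$
Apply the residue theorem to $\Gamma(z)/\{\Pi(z)(z-\tau)\}$ in this half-plane. Large semicircles contribute nothing in the limit, and we obtain
$$
\Big|\Gamma(\tau)-\sum_jw_j\Gamma(t_j)\Big|\le\frac{|\Pi(\tau)|}{2\pi}\int_{\operatorname{Re}z=B}\frac{|\Gamma(z)|\,|dz|}{|\Pi(z)|\,|z-\tau|}.
$$
Since $\big|\frac{z-t_j}{z+t_j}\big|^2=1-4t_j\operatorname{Re}z/|z+t_j|^2$, we have $|\Pi(z)|\ge|\Pi(B)|$ on the line of integration. By Lemmas 5 and 6,
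$$|\Pi(B)|\ge e^{-C\sqrt N},\qquad |\Pi(\tau)|\le e^{C\sqrt N}n^{-R(K)}.$$
Therefore
$$\Big|\Gamma(\tau)-\sum_jw_j\Gamma(t_j)\Big|\le e^{C\sqrt N}n^{-R(K)}.\tag{9}$$

Next, Lemma 6 bounds the weights, while (7) and (8) bound the errors at the nodes:
$$
|w_j|\le e^{C\sqrt N}n^{\varphi(s_j)-R(K)},\qquad |W(t_j)\hat f(t_j)-\Gamma(t_j)|\le e^{C\sqrt N}n^{-\varphi(s_j)} .
$$
Multiply these bounds, sum over the $O(N)$ nodes, and add (9). This gives
$$|W(\tau)\tilde f-\Gamma(\tau)|\le e^{C\sqrt N}n^{-R(K)}.$$
By (8), $1/W(\tau)\le e^{\kappa\tau+CN^{2/3}}$, so
$$|e^{-\kappa\tau}\tilde f-g(\tau)|\le e^{CN^{2/3}}n^{-R(K)}.$$
Finally, (A) gives $|e^{-\kappa\tau}f(\tau)-g(\tau)|\le L(\tau)n^{-\beta K}$ and $e^{-\kappa\tau}f(\tau)\ge1/L(\tau)$. Since $\beta K\ge R(K)$ by Lemma 5, the claim follows. ∎

### Proof of Corollary 2

We use Lepski's method [13]. For $m\ge2$, let $\mathcal U_m$ be the union of the classes with $\max(1/a,1/\beta,D,B)\le m$. Let $\tilde f_m$ and $R_m$ be given by (3) and (2) with $(a,\beta,D)=(1/m,1/m,m)$.

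On $\mathcal U_m$, both (A) and (7) hold with these weaker parameters, with constants depending only on $m$. The preceding proof used nothing else. So for $n\ge n_m$ and all $P\in\mathcal U_m$, the interval
$$I_m=\{x>0:|\tilde f_m/x-1|\le n^{-R_m(K)/2}\}$$
contains $f(\tau)$ with probability at least $1-N^{-1/2}$.

Choose $m_n\to\infty$ so slowly that $m_n\le N^{1/4}$ and $n\ge n_m$ for all $m\le m_n$. Take the smallest $j$ for which $I_j\cap\dots\cap I_{m_n}$ is nonempty, and output the left endpoint of this intersection. Output $0$ if there is no such $j$.

The sets $\mathcal U_m$ increase with $m$. Hence for $P\in\mathcal U_m$, with probability tending to one, $f(\tau)\in I_m\cap\dots\cap I_{m_n}$. On that event the output also lies in $I_m$, so its relative error is $O(n^{-R_m(K)/2})$. ∎

## 5. The lower bounds

**Lemma 8.** Fix $\kappa$ as in Theorem 1(ii). There are $c,c_0\in(0,1]$ with the following property. Let $\Delta=\Delta_n$ be Lipschitz on $[0,\infty)$, vanish on $[0,1]$, and satisfy
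$$|\Delta(t)|+|\Delta'(t)|\le\min\{c_0,\;N^{-2}(ne^{-Dt})^{-a}\}\quad\text{a.e.}\tag{10}$$
Then there are laws $P_0,P_1$ whose functionals are
$$f_i(t)=ce^{\kappa t}\{1+i\Delta(t)\},\qquad t\ge1,\quad i\in\{0,1\},$$
and for which $\|P_0^{\otimes n}-P_1^{\otimes n}\|_{TV}\to0$. In (M), both satisfy (1) for some $B$ independent of $n$.

*Proof.* We take $c_0\le\frac12$ sufficiently small. In all three cases we use
$$\epsilon_n:=\int_0^\infty\min\{e^{-t},(nN^2)^{-1}\}\,dt=\frac{1+\log(nN^2)}{nN^2}=o(1/n).$$

**(M).** Let $Y=T$ be standard exponential. Put $d=(1-\kappa)\Delta-\Delta'$, with positive and negative parts $d_+$ and $d_-$. Given $T$, let $\xi$ be Bernoulli with success probability $\alpha(T)$, where $\alpha(t)=\min\{1,e^t/(nN^2)\}$. Define
$$
X^{(0)}=e^{\kappa T}\Big\{1-\kappa-d_-(T)+\xi\frac{d_-(T)}{\alpha(T)}\Big\},\qquad
X^{(1)}=e^{\kappa T}\Big\{1-\kappa-d_-(T)+\xi\frac{d_+(T)}{\alpha(T)}\Big\}.
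$$
Both are nonnegative for small $c_0$, and $\mathbb E[X^{(i)}\mid T=t]=e^{\kappa t}\{1-\kappa+id(t)\}$. Since $e^{-(1-\kappa)t}d(t)=-\{e^{-(1-\kappa)t}\Delta(t)\}'$, integration gives the required $f_i$ with $c=1$.

By (10) and $aq=q-1$,
$$\alpha(t)^{1-q}|d(t)|^q\le Ce^{(q-1)(D-1)t},$$
both when $\alpha(t)=1$ and when $\alpha(t)<1$. Thus $\mathbb E[(X^{(i)})^q\mid T=t]\le Ce^{\lambda t}$ with $\lambda=q\kappa+(q-1)(D-1)$. The assumption $\kappa<1-aD$ is equivalent to $\lambda<1$, so (1) follows by integration.

The two variables coincide unless $\xi=1$, which has probability $\epsilon_n$. The total variation distance is therefore at most $n\epsilon_n\to0$.

**(J).** Here $\kappa=-D$. Take $c=1/(4D)$. On $(1,\infty)$ put $h_i=-f_i'$ and $r_i(t)=e^{-t}-h_i(t)$. Then
$$h_0(t)=e^{-Dt}/4,\qquad |h_1-h_0|\le h_0\,(|\Delta|+|\Delta'|).$$
So $h_i,r_i\ge0$ and $r_0\ge h_0$. Both $h_i$ have total mass $H=ce^{-D}$.

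Let $\nu$ be the standard exponential law conditioned on $[0,1]$. Identifying $r_i$ with the measure that has this density, define
$$
P_i=\int_1^\infty\delta_{(t,t)}\,h_i(t)\,dt+r_i\otimes\nu+\nu\otimes r_i+(1-2/e+H)\,\nu\otimes\nu .
$$
Both margins are standard exponential, and the joint exceedance probability is $f_i(t)$ for $t\ge1$. The four components are mutually singular. Hence, by (10) with $a=\frac12$,
$$\chi^2(P_1\|P_0)\le3\int_1^\infty\frac{(h_1-h_0)^2}{h_0}\le\epsilon_n .$$
The Kullback–Leibler divergence is at most the $\chi^2$ divergence, so Pinsker's inequality for the product laws gives the claim.

**(Q).** Take $c=1$ and $\Lambda=\kappa^{-1}\log(1+\Delta)$. Let $X=\exp\{\kappa(T+i\Lambda(T))\}$ under $P_i$. For small $c_0$ we have $|\Lambda'|\le\frac12$. Then $t\mapsto t+\Lambda(t)$ is an increasing bijection of $[0,\infty)$, and the quantile functions are the $f_i$.

Integration by parts gives $\mathbb E\Lambda(T)=\mathbb E\Lambda'(T)$. By a change of variables,
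$$
\mathrm{KL}(P_1\|P_0)=\mathbb E[\Lambda(T)-\log(1+\Lambda'(T))]\le\mathbb E[\Lambda'(T)^2]\le C\epsilon_n .
$$
Pinsker's inequality again gives the claim. ∎

If $0<\Delta(\tau)\le1$, no number has relative error less than $\Delta(\tau)/3$ for both $f_0(\tau)$ and $f_1(\tau)$. So every estimator satisfies
$$
\max_{i=0,1}P_i^{\otimes n}\big(|\check f/f_i(\tau)-1|\ge\Delta(\tau)/3\big)\ge\tfrac12\big(1-\|P_0^{\otimes n}-P_1^{\otimes n}\|_{TV}\big).\tag{11}
$$

### Proof of Theorem 1(ii)

Put
$$\varepsilon=e^{-N^{2/3}},\qquad \Delta(t)=\varepsilon\,\Pi(t)\min\{1,(t-s_*N)_+\}.$$
For $t\ge s_*N$, Lemma 5 gives $n^{-U(t/N)}\le\min\{1,(ne^{-Dt})^{-a}\}$. With Lemma 6(a), this proves (10).

The difference $\Delta-\varepsilon\Pi$ vanishes for $t\ge s_*N+1$. For smaller $t$ we have $NU(t/N)\ge\beta t-C$. So Lemma 6(a) gives
$$|\Delta(t)-\varepsilon\Pi(t)|\le e^{-\beta t}\qquad(t\ge0).$$
Since $|\Pi|\le1$ on the right half-plane, both laws from Lemma 8 satisfy (A) for a large fixed $B$, with $g=c$ for $P_0$ and $g=c(1+\varepsilon\Pi)$ for $P_1$.

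The point $\tau$ exceeds every node by at least $(K-\sigma)N$. By Lemma 6(c),
$$\Delta(\tau)=\varepsilon\Pi(\tau)\ge n^{-R(K)}e^{-2N^{2/3}}.$$
Now apply (11). ∎

### Proof of Theorem 4(a)

Take a small fixed smooth function $\chi$, compactly supported in $(1/D,\infty)$, with $\chi(K)>0$. Put $\Delta(t)=\chi(t/N)$. On the support of $\Delta$ we have $(ne^{-Dt})^{-a}\ge n^c$, so (10) holds. For each $j$, the quantity $\sup_t|t^j\Delta^{(j)}(t)|$ is finite and independent of $n$. Apply Lemma 8 and (11), with $\Delta(\tau)=\chi(K)$. ∎

## 6. The models: proof of Theorem 3

Write $f_\gamma(t)=\mathbb E[e^{\gamma S}\mid T>t]$. If $X$ is of Pareto type, then
$$|f-cf_\gamma|\le Cf_{\gamma'}.\tag{12}$$
Also $\mathbb EX^q<\infty$ for $q<1/\gamma$, so (1) holds for suitable $a$ and $D$. For problem (M) in parts (a) and (b), it therefore suffices to verify (A) for each $f_\gamma$, with an exponent $\kappa(\gamma)$. Then (12) transfers (A) to $f$ whenever $\kappa(\gamma')<\kappa(\gamma)$.

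### (a) The Gaussian copula

Let $\bar\Phi$ be the standard normal survival function. Then $\bar\Phi(x)=(2\pi)^{-1/2}e^{-x^2/2}M(x)$, where
$$M(x)=\int_0^\infty e^{-xv-v^2/2}\,dv .$$
The function $M$ is entire. Integration by parts gives $xM(x)\to1$ as $x\to\infty$, uniformly in $|\arg x|\le3\pi/8$.

*Step 1: continuation of the normal quantile.* With $w=y^2/2$, the equation $\bar\Phi(y)=e^{-z}$ becomes
$$w+r(w)=z,\qquad r(w)=\log\frac{\sqrt{2\pi}}{M(\sqrt{2w})}=\tfrac12\log(4\pi w)+o(1).$$
The function $r$ is holomorphic for large $|w|$ in $|\arg w|<3\pi/4$. By Cauchy's estimate, $r'(w)\to0$ in $|\arg w|\le2\pi/3$.

For $\operatorname{Re}z$ large, $w\mapsto z-r(w)$ is therefore a contraction of the disc $|w-z|\le|z|/4$ into itself. Its fixed point $w(z)$ is holomorphic, being a locally uniform limit of the iterates started at $z$. It satisfies
$$w(z)=z-\tfrac12\log(4\pi z)+o(1).\tag{13}$$
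Thus $y(z)=\sqrt{2w(z)}$ continues $\bar\Phi^{-1}(e^{-t})$ to a half-plane, where
$$|\arg y|\le\pi/3,\qquad |y|\asymp|z|^{1/2},\qquad\operatorname{Re}y^2\ge-C|y|.\tag{14}$$

*Step 2: problem (J).* Put $\nu^2=(1-\rho)/(1+\rho)$ with $\nu>0$. By symmetry,
$$f(t)=2\,\mathbb P(S>T>t)=2\int_0^\infty e^{-t-u}\,\bar\Phi(\nu y(t+u))\,du .$$
By (13), the holomorphic function $e^{\nu^2z}\bar\Phi(\nu y(z))$ is bounded above and below in modulus by powers of $|z|$. It is positive on the real axis. So (A) holds with $\kappa=-1-\nu^2=-2/(1+\rho)$ and zero remainder.

*Step 3: problem (M).* Let $(Z_1,Z_2)$ be the underlying normal pair, so that $e^{\gamma S}=\bar\Phi(Z_1)^{-\gamma}$. Put
$$
\lambda=\frac\rho{1-\gamma(1-\rho^2)},\qquad v^2=\frac{1-\rho^2}{1-\gamma(1-\rho^2)},\qquad H(x)=M(x)^{-\gamma}.
$$
Completing the square gives, with $\kappa$ as in (4),
$$
\mathbb E[e^{\gamma S}\mid Z_2=y]=c\,e^{\kappa y^2/2}I(y),\qquad I(y)=\int_{\mathbb R}H(x)\,e^{-(x-\lambda y)^2/(2v^2)}\,dx .
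$$
On the real line $H(x)\le C(1+|x|)^\gamma$, so $I$ is entire. For a large $x_0$, $H$ is holomorphic and $O(|x|^\gamma)$ on the convex set $\{\operatorname{Re}x\ge x_0,\ |\arg x|\le3\pi/8\}$.

Let $y$ be large and satisfy (14). Deform the path of integration into the following three pieces.

* On $(-\infty,x_0]$, we have $\operatorname{Re}(x-\lambda y)^2\ge x^2-C|y|$.
* On the segment from $x_0$ to $\lambda y$, we have $x-\lambda y=\theta(x_0-\lambda y)$ with $0\le\theta\le1$. Hence $\operatorname{Re}(x-\lambda y)^2\ge-C|y|$.
* On $\lambda y+[0,\infty)$, the number $x-\lambda y$ is real.

It follows that $|I(y)|\le e^{C|y|}$. By (13) and (14), the holomorphic function $m(z)=ce^{\kappa w(z)}I(y(z))$ satisfies
$$|e^{-\kappa z}m(z)|\le e^{C\sqrt{|z|}}.$$
Since $\kappa<1$, the function $f_\gamma(z)=\int_0^\infty e^{-u}m(z+u)\,du$ is holomorphic and satisfies the same bound.

For real $y\to\infty$, dominated convergence gives $I(y)\sim cy^\gamma$. With (13), this yields (4) for $f_\gamma$, and hence the lower bound in (A). Finally, $\kappa(\gamma)$ is strictly increasing, so (12) gives (A) and (4) for $f$.

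### (b) Inverted max-stable copulas

In (J), $f(t)=e^{-\ell(1,1)t}$, so there is nothing to prove.

In (M), put $A(x)=\gamma x+1-\ell(x,1)$. By homogeneity of $\ell$,
$$
f_\gamma(t)=1+e^t\int_0^\infty\gamma e^{\gamma s-\ell(s,t)}\,ds=1+\gamma t\int_0^\infty e^{tA(x)}\,dx .
$$
The function $\ell(\cdot,1)$ is nondecreasing and $1$-Lipschitz, with $\ell(0,1)=1$ and $\ell(x,1)\ge x$. So $A$ is $1$-Lipschitz, $A(0)=0$, and $A(x)\le1-(1-\gamma)x$.

The formula for $f_\gamma$ is therefore holomorphic in $\operatorname{Re}z>0$. With $\kappa=\max A\ge0$, we have for $\operatorname{Re}z\ge1$
$$|e^{-\kappa z}f_\gamma(z)|\le1+\gamma|z|\int_0^\infty e^{A(x)-\kappa}\,dx\le C|z|.$$
Integrating to the right of a maximizer of $A$ gives $f_\gamma(t)\ge\gamma e^{\kappa t}$. This proves (A) for $f_\gamma$.

The function $\gamma\mapsto\kappa(\gamma)$ is convex and vanishes at $0$. If $\kappa(\gamma)>0$, then $\kappa(\gamma')\le(\gamma'/\gamma)\kappa(\gamma)<\kappa(\gamma)$, and (12) applies.

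### (c) The Cai–Musta model

We use the notation $c_t$, $c$, $\beta_2$ and the numbering of the arXiv version of [4]. Condition B(4) implies that $X$ is of Pareto type, and we may take $\gamma'>\max(\beta_2,\gamma/2)$. For $\nu>0$,
$$f_\nu(t)=1+\nu e^{(\nu+1-1/\eta)t}\int_0^{e^t}c_{e^t}(x,1)\,x^{-\nu-1}\,dx .$$
Let $\nu\in\{\gamma',\gamma,2\gamma\}$. By B(2) and B(3), replacing $c_{e^t}$ by $c$ changes the integral by an amount exponentially small in $t$. By B(1) and Cauchy–Schwarz, $\int_0^\infty c(x,1)x^{-\nu-1}dx$ is finite, and its part beyond $e^t$ is $O(e^{-(\nu-\gamma/2)t})$.

Condition B(1) also gives $\kappa=\gamma+1-1/\eta>0$. So (12) yields (A) with constant $g$ and some $\beta>0$. Finally,
$$\mathbb E[X^2\mid T>t]\le Cf_{2\gamma}(t)\le Ce^{(2\kappa+1/\eta-1)t},$$
which is (1) with $q=2$ and $D=1/\eta$. ∎

## 7. Failure of power-law extrapolation: proof of Theorem 4(b)

Passing to subsequences, we may assume that $u/N\to s\in[0,1]$.

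Suppose first that $s<K$, and put $\delta=k^{-1/3}$. By Chebyshev's inequality, with probability tending to one,
$$\hat f(u)\le A_n:=\frac{e^u}n\sum_iX_i\mathbf 1_{T_i>u-\delta}.$$
We have $\mathbb EA_n=e^\delta f(u-\delta)$, so (4) gives
$$\frac{e^{\kappa(\tau-u)}\,\mathbb EA_n}{f(\tau)}\longrightarrow(s/K)^{(\gamma-\kappa)/2}<1 .$$
If $\check\kappa=\kappa$, Markov's inequality rules out $\check f/f(\tau)\to1$. If $\check\kappa$ has a smaller limit, the additional factor $e^{(\check\kappa-\kappa)(\tau-u)}$ tends to zero in probability, and so does $\check f/f(\tau)$.

The remaining case is $s=K=1$, in which $k=n^{o(1)}$. Write $Z_1=\rho Z_2+\sqrt{1-\rho^2}\,Z'$, with $Z'$ independent of $Z_2$. With probability tending to one, all $n$ values of $Z_2$ are at most $\sqrt{2N}$, and the $k$ selected values of $Z'$ are at most $\sqrt{2\log k}=o(\sqrt N)$. Every selected $X_i$ is then at most $n^{\gamma\rho^2+o(1)}$.

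The extrapolation factor is $k^{\check\kappa}=n^{o_P(1)}$, whereas $f(\tau)=n^{\kappa+o(1)}$ with $\kappa>\gamma\rho^2$. Hence $\check f/f(\tau)\to0$ in probability.

For the last assertion, recall that $1/\eta=2/(1+\rho)$. Direct calculation gives
$$
\kappa-\Big(\gamma+1-\frac1\eta\Big)=\frac{1-\rho}{1+\rho}\cdot\frac{\{1-\gamma(1+\rho)\}^2}{1-\gamma(1-\rho^2)},
$$
which is positive unless $\gamma=1/(1+\rho)$. ∎
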